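\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Tingley's problem with a single distance]{Tingley's problem on uniform algebras with a single distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bijection between the unit spheres of two uniform algebras of dimension at least two extends to a surjective real-linear isometry as soon as it preserves the distance one in both directions. No continuity is assumed. The same holds for a bijection which preserves the relation $\|f-g\|\le r$ in both directions for a single $r\in(0,1]$, and this range is optimal.
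\end{abstract}
\maketitle

\section{Introduction}
Tingley \cite{tingley} asked whether every surjective isometry between the unit spheres of two Banach spaces has a real-linear extension. Hatori, Oi and Shindo Togashi \cite{host} answered the question for uniform algebras, that is, closed point-separating unital subalgebras of $C(X)$ with $X$ compact Hausdorff. Hatori \cite{hatori} then allowed any complex Banach space as the target, and further function algebras were treated in \cite{chmp}. A recent preprint of OpenAI \cite{openai} gives a positive solution for all Banach spaces.

It remains to ask how much of the metric is needed. Enami, Hirota, Matsuzaki and Miura \cite{ehmm} describe the phase-isometries between the spheres of uniform algebras. Kurik \cite{kurik} treats non-expansive maps between unit balls which send the sphere onto the sphere. These hypotheses still involve all the distances.

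In Euclidean spaces of finite dimension at least two, one distance is enough by the theorem of Beckman and Quarles \cite{bq}; see \cite{ms} for Euclidean spheres and Riemannian manifolds. The corresponding question for other spaces is known as Aleksandrov's problem. Rassias and \v Semrl \cite{rs} showed that a surjection between normed spaces which preserves the distance one in both directions is not far from an isometry, although it need not be one. The related step-isometries of finite-dimensional spaces are classified in \cite{bbglw}. These two papers use arbitrarily large distances, which a sphere does not have.

In this paper we show that one distance is enough in the theorem of \cite{host}. The analogous statement for general Banach spaces is false (Section \ref{sec8}), and we make no use of \cite{openai}. The proof in \cite{host} starts from the preservation of maximal convex subsets, which is not available under our hypotheses. We start instead from the unimodular constant functions, determine the map near them, and then spread this information over the sphere. For the basic facts on uniform algebras we refer to \cite{br}.

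\section{Bijections between the unit spheres which preserve one distance}
In what follows $A$ and $B$ are uniform algebras of dimension at least two. We regard them as algebras on their Shilov boundaries $X$ and $Y$. We write $S(A)$ for the unit sphere, $M_A$ for the maximal ideal space and $\ch(A)$ for the Choquet boundary. The set $\ch(A)$ is dense in $X$ and has at least two points, and every $f\in A$ attains its norm on it.

\begin{theorem}\label{main}
Let $T:S(A)\to S(B)$ be a bijection. Suppose that one of the following holds, where $f$ and $g$ range over $S(A)$.
\begin{itemize}
\item[(a)] $\|f-g\|=1$ if and only if $\|Tf-Tg\|=1$.
\item[(b)] For some $r\in(0,1]$, $\|f-g\|\le r$ if and only if $\|Tf-Tg\|\le r$.
\item[(c)] $T$ is continuous and, for some $r\in(0,1]$, $\|f-g\|=r$ if and only if $\|Tf-Tg\|=r$.
\end{itemize}
Then $T$ extends to a real-linear isometry from $A$ onto $B$. Consequently $|T1|=1$ on $M_B$, and there are a homeomorphism $\Psi:M_B\to M_A$ and a closed and open set $E\subset M_B$ such that, for all $f\in S(A)$,
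\[
Tf=T1\cdot(f\circ\Psi)\ \text{ on }E,\qquad Tf=T1\cdot\overline{f\circ\Psi}\ \text{ on }M_B\setminus E.
\]
For every $r\in(1,2]$, neither {\rm(b)} nor {\rm(c)} suffices in general.
\end{theorem}

In Sections \ref{sec3}--\ref{sec6} we assume (a) or (b), with $r=1$ in case (a). The proof is completed in Section \ref{sec7}.

\section{A Bishop's lemma for several balls}\label{sec3}
Let $D$ be the open unit disk and $\bbT$ the unit circle. Put $\theta=2\arcsin(r/2)\le\pi/3$, so that $|1-e^{i\theta}|=r$. For $a\in\overline D$ put
\[
C(a)=\{c\in\mathbb C:|c-a|=r\},\quad L(a)=\{c\in\overline D:|c-a|\le r\},\quad I(a)=L(a)\cap\bbT .
\]
The set $I(a)$ is empty or an arc shorter than $\pi$, except that $I(0)=\bbT$ when $r=1$.

If $\sqrt{1-r^2}<|a|\le1$, then $I(a)$ is centered at $a/|a|$, and its half-length $\omega$ satisfies $\cos\omega=(|a|^2+1-r^2)/(2|a|)$. Thus $\omega$ decreases strictly from $\arcsin r$ to $\theta$ as $|a|$ increases. For such $a$ we write
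\[
I(a)=\{e^{is}:p-\theta\le s\le q+\theta\}
\]
and call $[p,q]$, which is defined modulo $2\pi$, the \emph{core} of $a$. The point $a$ and its core determine each other continuously. The core is a point exactly when $|a|=1$.

For $f\in S(A)$ put $K(f)=\{k\in S(A):\|k-f\|\le r\}$. For $Z\subset S(A)$ put $K(Z)=\bigcap_{f\in Z}K(f)$, with $K(\emptyset)=S(A)$. A \emph{norming point} of $f\in S(A)$ is a point $x\in\ch(A)$ with $|f(x)|=1$. We use the same notation for $B$.

Let $F\subset\ch(A)$ be finite, $O\supset F$ open and $\eta>0$. An \emph{$(O,\eta)$-cut-off} for $F$ is a function $u\in A$ such that $u=1$ on $F$, $|u|<\eta$ off $O$, and all the values of $u$ are within $\eta$ of $[0,1]$. Cut-offs exist. Indeed, $F$ is a weak peak set (see the proof of \cite[Lemma 4.1]{host}), so some $h\in S(A)$ satisfies $h=1$ on $F$ and $|h|<1$ off $O$. Compose a high power of $h$ with a conformal map of $D$ onto a thin ellipse, fixing $0$ and the boundary point $1$.

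The next lemma is a variant of the additive Bishop's lemma \cite[Lemma 5.3]{host} and of the strict $n$-ball property of $M$-ideals \cite{ae}. The proof is Bishop's series argument.

\begin{lemma}\label{bishop}
Let $\phi,v,f_1,\dots,f_n\in A$, let $r_1,\dots,r_n,\delta>0$, and let $F\subset\ch(A)$ be finite. Suppose that for every $j$
\[
|\phi-f_j|+\delta|v|\le r_j\ \text{ on }X,\qquad |\phi-f_j|<r_j,\quad|\phi+v-f_j|\le r_j\ \text{ on }F.
\]
Then for all $O$ and $\eta$ there is an $(O,\eta)$-cut-off $u$ for $F$ such that $\|\phi+uv-f_j\|\le r_j$ for every $j$.
\end{lemma}
\begin{proof}
Shrinking $O$ and $\delta$, we may assume that $|\phi-f_j|\le r_j-\delta$ on $O$. Take a decreasing sequence $\eta_l>0$ with $\eta_1<\min(\eta,\delta)$ and $(1+\|v\|)\eta_l\le2^{-l}\delta$. Choose inductively open sets $O\supset O_1\supset O_2\supset\dots\supset F$ and $(O_l,\eta_l)$-cut-offs $u_l$ so that, on $O_l$, we have $|\phi+v-f_j|<r_j+\eta_l$ and $|u_m-1|<\eta_l$ for $m<l$. Then $u=\sum_l2^{-l}u_l$ is an $(O,\eta)$-cut-off.

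The required inequality holds off $O_1$, where $|u|<\delta$, and on $\bigcap_lO_l$, where $u=1$. At a point of $O_l\setminus O_{l+1}$ the value of $u$ is within $\eta_l$ of some $t\in[0,1-2^{-l}]$. Hence there
\[
|\phi+uv-f_j|\le(1-t)(r_j-\delta)+t(r_j+\eta_l)+\eta_l\|v\|\le r_j.\qedhere
\]
\end{proof}

We call a finite set $Z\subset S(A)$ \emph{narrow} if it has a \emph{center}, that is, $\phi\in A$ with $\|\phi\|<1$ and $\|\phi-f\|<r$ for all $f\in Z$. A pair with $\|f-g\|<2r$ is narrow. If $w\in A$ is unimodular on $X$, then every finite subset of $K(w)$ is narrow, with center $(1-\eta)w$ for $0<\eta<r^2$. This is because $|c-1+\eta|^2\le(1-\eta)r^2+\eta^2$ for $c\in L(1)$.

\begin{lemma}\label{interp}
Let $Z$ be narrow, possibly empty, with center $\phi$. Let $F\subset\ch(A)$ be finite. For $x\in F$ let $c_x\in\overline D$ satisfy $|c_x-f(x)|\le r$ for all $f\in Z$, and suppose that some $c_x$ is unimodular. Then there is $k\in K(Z)$ with $k(x)=c_x$ for $x\in F$.

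Given $\eta>0$ and neighborhoods $O_x$ of the points $x\in F$, we can also arrange the following at every $z\in X$. Either $|k(z)-\phi(z)|<\eta$, or for some $x\in F$ we have $z\in O_x$ and $k(z)$ is within $\eta$ of the segment $[\phi(x),c_x]$.
\end{lemma}
\begin{proof}
Take $v\in A$ with $v(x)=c_x-\phi(x)$ on $F$. Apply Lemma \ref{bishop} to the elements of $Z$ with radius $r$ and to $0$ with radius $1$, taking $O$ and $\eta$ there small enough. Put $k=\phi+uv$.
\end{proof}

We say that $f$ and $g$ are \emph{linked} if $K(f)\cap K(g)\neq\emptyset$.

\begin{lemma}\label{link}
Let $f,g\in S(A)$.
\begin{itemize}
\item[(i)] If $f$ and $g$ are linked, then $I(f(x))\cap I(g(x))\ne\emptyset$ for some $x\in\ch(A)$.
\item[(ii)] Suppose that $I(f(x))\cap I(g(x))\ne\emptyset$ for some $x\in\ch(A)$. If $\|f-g\|<2r$, or if $r=1$ and $(f(x),g(x))\ne(0,0)$, then $f$ and $g$ are linked.
\item[(iii)] $f$ and $g$ are linked if and only if $Tf$ and $Tg$ are linked.
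\end{itemize}
\end{lemma}
\begin{proof}
For (i), take a norming point of an element of $K(f)\cap K(g)$.

The first case of (ii) follows from Lemma \ref{interp}. In the second case put $m=(f+g)/2$ and $\phi=m/2$. Since $I(a)\cap I(-a)=\emptyset$ for $a\neq0$, we have $m(x)\ne0$. The parallelogram law gives $|f-m|=|g-m|\le1-|m|^2/2$. Hence $|\phi-f|$, $|\phi-g|$ and $|\phi|$ are at most $1-|m|^2/4$. Apply Lemma \ref{bishop} with a scalar multiple $v$ of $m^2$ such that $\phi(x)+v(x)\in I(f(x))\cap I(g(x))$.

Statement (iii) is clear under (b). Under (a) it suffices to show, in any uniform algebra of dimension at least two, that linked $f$ and $g$ are both at distance exactly $1$ from some point $k$ of the sphere. If $\|f-g\|=2$, any $k\in K(f)\cap K(g)$ will do. Otherwise $\{f,g\}$ is narrow. We take $x$ as in (i) and prescribe values of $k$ by Lemma \ref{interp}. Note that the value $0$ is always admissible.

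If $|f(x)|,|g(x)|<1$, prescribe a point of $I(f(x))\cap I(g(x))$ at $x$, and $0$ at a norming point of each of $f$ and $g$. If $|f(x)|=1$, then $I(f(x))$ has the least possible length, so one of its end points $\lambda$ lies in $I(g(x))$. When $|g(x)|<1$, prescribe $\lambda$ at $x$ and $0$ at a norming point of $g$; the case $|f(x)|<1=|g(x)|$ is symmetric. Finally let $|f(x)|=|g(x)|=1$, and take $z\in\ch(A)\setminus\{x\}$. A ray from $0$ pointing away from $g(z)$ leaves $L(f(z))\cap L(g(z))$ at a point $c\in C(f(z))\cup C(g(z))$. By symmetry we may assume that $c\in C(g(z))$. Prescribe $\lambda$ at $x$ and $c$ at $z$.
\end{proof}

\section{The images of the constant functions}\label{sec4}
Put $g_t=T(e^{it})$ for $t\in\mathbb R$. To \emph{reverse the orientation} at $y\in\ch(B)$ means to read $\overline{g(y)}$ in place of $g(y)$ for all $g\in B$. This changes no distance. We begin with $r=1$, where we use a winding argument of the kind familiar from circular colorings of graphs.

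\begin{lemma}\label{one}
Let $r=1$. For every $y\in\ch(B)$, with a suitable orientation, there is a strictly increasing $\tau_y:\mathbb R\to\mathbb R$ such that $\tau_y(t+\theta)=\tau_y(t)+\theta$ and $g_t(y)$ has a core contained in $[\tau_y(t),\tau_y(t+)]$ for every $t$. Moreover,
\begin{equation}\label{gap}
\inf_{y\in\ch(B)}\bigl(\tau_y(t)-\tau_y(s)\bigr)>0\qquad(s<t).
\end{equation}
\end{lemma}
\begin{proof}
Here $\theta=\pi/3$. Fix $y$ and put $a_t=g_t(y)$. Call $(s,t)$ a \emph{step} if $2\theta<t-s<4\theta$. For a step, $e^{is}$ and $e^{it}$ are not linked. By Lemma \ref{link}, either $a_s=a_t=0$ or $I(a_s)\cap I(a_t)=\emptyset$. So either all or none of the $a_t$ vanish.

Suppose that none vanishes, and let $\omega_t\ge\theta$ be the half-length of $I(a_t)$. For a step we have
\begin{equation}\label{step}
|\operatorname{Arg}(-a_t/a_s)|<\pi-\omega_s-\omega_t\le\theta .
\end{equation}
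If $|s-t|<2\theta$, then $(s,u)$ and $(t,u)$ are steps for some $u$, so $|\operatorname{Arg}(a_t/a_s)|<2\theta$. Three such arguments cannot add up to $\pm2\pi$. Hence we can choose arguments $\alpha_t$ of $a_t$ so that $|\alpha_t-\alpha_s|<2\theta$ whenever $|t-s|<2\theta$.

For a step, $\alpha_t-\alpha_s$ is within $\theta$ of $n\pi$ for an odd integer $n$. This integer does not change when one of $s,t$ is moved, so it is the same for all steps. We choose the orientation so that $n>0$. Two steps of length $\pi$ give $\alpha_{t+2\pi}=\alpha_t+2n\pi$. For $0<h<2\theta$, three equal steps from $t$ to $t+h+2\pi$ give $\alpha_{t+h}-\alpha_t>(n-1)\pi$. Thus $n=1$.

Let $[p_t,q_t]$ be the core of $a_t$ with midpoint $\alpha_t$. By \eqref{step}, $p_t>q_s+2\theta$ for every step. The same three steps now give $p_{t+h}>q_t$. So the cores are disjoint and increase with $t$, and $|a_t|=1$ for all but countably many $t$. Since $|a_{t+\theta}-a_t|\le1$, we have $\alpha_{t+\theta}-\alpha_t\le\theta$ outside a countable set. Six consecutive increments of this kind add up to $2\pi$, so equality holds outside a countable set. Hence $\tau_y(t)=\sup_{s<t}\alpha_s$ has the required properties.

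For $t=5\theta/2$ we obtain $0<\alpha_t-\alpha_0<\pi$. Thus $|g_t(y)-g_0(y)|<2$, and this is also true if all the $a_t$ vanish. As the norm is attained on $\ch(B)$, we get $\|g_t-g_0\|<2$. Since $g_0$ and $g_t$ are not linked, Lemma \ref{link}(ii) shows that they have no common zero in $\ch(B)$. So the vanishing case does not occur.

Suppose that \eqref{gap} fails, and take $s<s'<t'<t$ with $t'-s'<\theta$. The cores of $g_{s'}(y)$ and $g_{t'}(y)$ lie in $[\tau_y(s),\tau_y(t)]$, so $\|g_{s'}+g_{t'}\|=2$. Then $g_{s'}(y)=g_{t'}(y)$ for some $y\in\ch(B)$, which contradicts $0<\alpha_{t'}-\alpha_{s'}<2\theta$.
\end{proof}

In the next three lemmas $r<1$, so that (b) holds.

\begin{lemma}\label{clique}
Let $f,g\in S(A)$ and $\|f-g\|\le r$. Then $K(f)\cap K(g)$ has diameter at most $r$ if and only if $|f|=|g|=1$ and $|f-g|=r$ on $X$. In particular, $|g_t|=1$ and $|g_{t+\theta}-g_t|=r$ on $Y$.
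\end{lemma}
\begin{proof}
Let $a,b\in\overline D$ with $|a-b|\le r$, and put $\Delta=L(a)\cap L(b)$. We claim that $\operatorname{diam}\Delta\le r$ if and only if $a,b\in\bbT$ and $|a-b|=r$. In the latter case $\Delta$ lies in the Reuleaux triangle of width $r$ erected on $[a,b]$ on the side of $0$, so its diameter is at most $r$.

Conversely, let $\operatorname{diam}\Delta\le r$. For $c\in\overline D$ the set $C(c)\cap\overline D$ is connected. It has diameter at least $\sqrt3r$, since for $c\ge0$ it contains $c-re^{\pm i\pi/3}$. Suppose that $a=b$, or that $C(a)$ and $C(b)$ do not meet in $\overline D$. Then $C(a)\cap\overline D$ either lies in $L(b)$ or misses it, and in the second case $L(b)\subset L(a)$. Either way $\operatorname{diam}\Delta>r$.

So $a\ne b$, and there is $p\in C(a)\cap C(b)\cap\overline D$. We have $\Delta\subset L(p)$. The inner points of the short arc of $C(p)$ from $a$ to $b$ are at distance less than $r$ from $a$ and $b$. None of them lies in $D$, since it would be an interior point of $\Delta$. Thus $a,b\in\bbT$. The arc $I(a)\cap I(b)$ has length at most $\theta$, so $|a-b|=r$. The claim is proved.

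The ``if'' part of the lemma follows. For the converse let $x_0$ be a norming point of $f$, and let $x\in\ch(A)\setminus\{x_0\}$. By Lemma \ref{interp}, every point of $L(f(x))\cap L(g(x))$ is the value at $x$ of some $k\in K(f)\cap K(g)$ with $k(x_0)=f(x_0)$. So the claim applies at $x$. In particular $x$ is a norming point of $f$, and the claim applies at $x_0$ too. The last assertion follows from (b).
\end{proof}

Put $d_0=2\arcsin r$. Since $\sin\theta<r\le(3r-r^3)/2=\sin(3\theta/2)$, we have $2\theta<d_0\le3\theta$.

\begin{lemma}\label{double}
If $2\theta<d<d_0$, then $\|g_{t+d}-g_t\|\le2r$.
\end{lemma}
\begin{proof}
Put $s=d/2$. Composing $T$ with a rotation, we may assume that $t=-s$. Put $\lambda=e^{is}$ and $\nu=e^{i(s-\theta)}$. The constant $\cos s$ is at distance less than $r$ from $\lambda$, $\bar\lambda$ and $\nu$, and we have $\bar\nu\in L(\bar\lambda)\cap L(\nu)$. Take disjoint neighborhoods $O_1,O_2$ of two points of $\ch(A)$. Prescribing $\bar\nu$ at one point or the other in Lemma \ref{interp}, we get $f_1,f_2\in K(\{\bar\lambda,\nu\})$ with $|f_j-\lambda|<r$ off $O_j$.

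Put $v=T\lambda$ and $w=T\nu$. These functions are unimodular and $|v-w|=r$. Suppose that $|T\bar\lambda(y)-v(y)|>2r$ for some $y\in\ch(B)$. Then $|Tf_j(y)-v(y)|>r$ for $j=1,2$. Fix $y_1\in\ch(B)\setminus\{y\}$. Choose $h\in K(\{v,w\})$ such that $h(y_1)=w(y_1)$ and $h(y)$ is a point of $C(v(y))\cap D$ close to $w(y)$.

We use twice that, if $|b-b'|=2l$, then $L(b)\cap L(b')$ lies within $\sqrt{r^2-l^2}$ of $(b+b')/2$. First, let $a\in D$ be the midpoint of the short arc of $C(v(y))$ from $w(y)$ to $h(y)$. Every point of $L(w(y))\cap L(h(y))$ other than $v(y)$ is at distance less than $r$ from $a$. So the two compact sets
\[
L(w(y))\cap L(h(y))\cap L(Tf_j(y))\qquad(j=1,2)
\]
lie in the open disk of radius $r$ about $a$. We move $a$ slightly in $D$ so that this remains true and $|a-v(y)|>r$. Second, the unimodular function $m_0=(v+w)/(2\cos(\theta/2))$ satisfies, for $z\in Y$ and $c\in L(v(z))\cap L(w(z))$,
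\[
|c-m_0(z)|\le\tfrac{\sqrt3}2r+1-\sqrt{1-r^2/4}<r.
\]

By Lemma \ref{interp} there is $m\in S(B)$ with $m(y)=a$ and $m(y_1)=m_0(y_1)$ which is close to $m_0$, except on a small neighborhood of $y$, where it is close to the segment $[m_0(y),a]$. If the approximation is good enough, compactness gives
\[
K(\{v,w,h,Tf_j\})\subset K(m)\qquad(j=1,2).
\]

Since $m\notin K(v)$, there is $x\in\ch(A)$ with $|T^{-1}m(x)-\lambda|>r$. Choose $j$ with $x\notin O_j$. The set $Z=\{\lambda,\nu,T^{-1}h,f_j\}$ lies in $K(\nu)$, so it is narrow. Lemma \ref{interp} gives $k\in K(Z)$ with $k(x)=\lambda$. Then $Tk\in K(TZ)\setminus K(m)$, a contradiction.
\end{proof}

\begin{lemma}\label{small}
With a suitable orientation at each $y\in\ch(B)$, we have $g_t(y)=e^{it}g_0(y)$. Moreover, $T$ is continuous at $e^{it}$ and $T^{-1}$ is continuous at $g_t$, uniformly in $t$.
\end{lemma}
\begin{proof}
Put $a_t=g_t(y)\in\bbT$. By Lemma \ref{clique}, $a_{t+\theta}=e^{\pm i\theta}a_t$. The pair $\{g_{t-\theta},g_{t+\theta}\}$ is narrow, since $2\sin\theta<2r$. As $L(e^{-i\theta})\cap L(e^{i\theta})\subset L(1)$, we have $K(g_{t-\theta})\cap K(g_{t+\theta})\subset K(g_t)$. By Lemma \ref{interp} this excludes $a_{t-\theta}=a_{t+\theta}$.

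For $t\le s\le t+\theta$, the point $a_s$ is within $r$ of $a_t$ and $a_{t+\theta}$, so it lies on the short arc between them. It follows that the sign above is constant, and we make it positive. It also follows that $a_t=e^{i\tau(t)}$, where $\tau$ is nondecreasing and $\tau(t+\theta)=\tau(t)+\theta$. The function $\sigma(t)=\tau(t)-t$ has period $\theta$. Its oscillation is at most $\theta$, so it has period $2\pi$ as well.

Since $d_0\le3\theta\le\pi$, Lemma \ref{double} gives $\tau(t+d)-\tau(t)\le d_0$ for $2\theta<d<d_0$. So $\sigma(t+d_0)\le\sigma(t)$ almost everywhere. Integration over a period shows that equality holds almost everywhere.

The group generated by $\theta$, $d_0$ and $2\pi$ is dense. Otherwise $\theta,d_0\in\pi\mathbb Q$, so $r=2\sin(\theta/2)$ and $2r=2\sin(d_0/2)$ are algebraic integers with all conjugates in $[-2,2]$. The product of the conjugates of $r$ is then a nonzero integer of modulus at most $r<1$, which is absurd. Hence $\sigma$ is constant almost everywhere, and everywhere by the monotonicity of $\tau$.

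We turn to the continuity. Let $0<\eta<\theta$. The set $L(1)\cap L(e^{\pm i\theta})$ lies in the open disk of radius $r$ about $e^{\pm i\eta}$. So, if $\|f-e^{it}\|$ is small in terms of $\eta$, then
\[
f\in K(e^{i(t\pm(\theta-\eta))})\cap K(e^{i(t\pm\theta/2)}),\qquad K(f)\cap K(e^{i(t\pm\theta)})\subset K(e^{i(t\pm\eta)}).
\]
The pair $\{Tf,g_{t\pm\theta}\}\subset K(g_{t\pm\theta/2})$ is narrow. We apply Lemma \ref{interp} to it, prescribing the value of $g_{t\pm\theta/2}$ at a point other than $y$. For $b=Tf(y)/g_t(y)$ we obtain
\[
b\in L(e^{\pm i(\theta-\eta)}),\qquad L(b)\cap L(e^{\pm i\theta})\subset L(e^{\pm i\eta}).
\]

Let $b_0$ be a limit of such numbers as $\eta\to0$, where $f$, $t$ and $y$ may vary. Then $b_0\in L(e^{\pm i\theta})$, and every $c\in L(e^{\pm i\theta})$ with $|c-b_0|<r$ lies in $L(1)$. Taking $c\in\bbT$ just beyond $e^{\pm i\theta}$, we see that $b_0\in C(e^{i\theta})\cap C(e^{-i\theta})=\{1,1-r^2\}$. The points of $C(1)\cap D$ near $e^{i\theta}$ are at distance less than $r$ from $1-r^2$, and so are nearby points outside $L(1)$. Hence $b_0=1$, as required. The proof for $T^{-1}$ is the same, with $e^{it}$ and $g_t$ exchanged.
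\end{proof}

We return to $0<r\le1$ and fix the orientations found above. They are locally constant on $\ch(B)$, being given by the sign of the imaginary part of $g_{3\theta/2}\overline{g_0}$. For $r<1$ put $\tau_y(t)=t+\arg g_0(y)$. The conclusions of Lemma \ref{one} then hold for every $r$.

Given $\varepsilon>0$, let $W_t$ be the set of $f\in S(A)$ for which some interval $[a,b]\subset(t-\varepsilon,t+\varepsilon)$ contains a core of $f(x)$ for all $x\in\ch(A)$. Let $W_t'$ be the set of $g\in S(B)$ such that, for some such interval, $[\tau_y(a),\tau_y(b)]$ contains a core of $g(y)$ for all $y\in\ch(B)$.

\begin{lemma}\label{window}
For a sufficiently small $\varepsilon<\theta/4$ and all $t$, we have $T(W_t)=W'_t$. Moreover, for $f\in W_{t-\theta}$ and $h\in W_{t+\theta}$, the arcs $I(f(x))$ and $I(h(x))$ are disjoint for all $x\in\ch(A)$ if and only if $I(Tf(y))$ and $I(Th(y))$ are disjoint for all $y\in\ch(B)$.
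\end{lemma}
\begin{proof}
If $r<1$, Lemma \ref{small} lets us choose $\varepsilon$ so that, for $f\in W_t\cup T^{-1}(W'_t)$, the functions $f$ and $Tf$ are as close as we wish to $e^{it}$ and $g_t$. Their values then have cores, and all the pairs below are at distance less than $2r$, because $2\sin\theta<2r$. If $r=1$, one function of each pair below has no zero on the Choquet boundary. In either case Lemma \ref{link} shows that such a pair is linked exactly when its arcs meet somewhere. So the second assertion follows from the first.

Let the cores of $f\in W_t$ lie in $[a,b]$, and take $t-\varepsilon<a'<a$ and $b<b'<t+\varepsilon$. Given $y$, choose points of continuity $a''\in(a',a)$ and $b''\in(b,b')$ of $\tau_y$. The function $f$ is linked to neither $e^{i(a''-2\theta)}$ nor $e^{i(b''+2\theta)}$. Hence $I(Tf(y))$ misses the arcs
\[
[\tau_y(a'')-3\theta,\tau_y(a'')-\theta]\quad\text{and}\quad[\tau_y(b'')+\theta,\tau_y(b'')+3\theta].
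\]
It lies between them: for $r=1$ they cover the rest of $\bbT$, and for $r<1$ the value $Tf(y)$ is close to $g_t(y)$. So the core of $Tf(y)$ lies in $[\tau_y(a'),\tau_y(b')]$.

Conversely, let the cores of $g\in W'_t$ lie in $[\tau_y(a),\tau_y(b)]$. Then $g$ is linked to neither $g_{a'-2\theta}$ nor $g_{b'+2\theta}$. In the same way, the cores of $T^{-1}g$ lie in $[a',b']$.
\end{proof}

\section{A map between the boundaries}\label{sec5}
We now recover points from order, in the spirit of Kaplansky's theorem on lattices of continuous functions \cite{kap}.

Fix $t$, and put $J=(t-\varepsilon,t+\varepsilon)$, $\cL=W_{t-\theta}$ and $\cR=W_{t+\theta}$. For $f\in\cL$ let $\ell f(x)\in J$ be the argument of the upper end point of $I(f(x))$. For $f\in\cR$ let it be that of the lower end point. Define $\ell'f(y)$, between $\tau_y(t-\varepsilon)$ and $\tau_y(t+\varepsilon)$, in the same way from $I(Tf(y))$. Each $\ell f$ is continuous on $X$, and each difference $\ell'f-\ell'h$ is continuous on $\ch(B)$.

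Inequalities between these functions are meant pointwise on the Choquet boundaries. Lemma \ref{window} says that
\begin{equation}\label{order}
\ell f<\ell h\iff\ell'f<\ell'h\qquad(f\in\cL,\ h\in\cR).
\end{equation}
For $s\in J$ put $c_s=e^{i(s-\theta)}\in\cL$ and $c^s=e^{i(s+\theta)}\in\cR$. For both of these constants, $\ell$ equals $s$ and $\ell'$ lies in $[\tau_y(s),\tau_y(s+)]$ at $y$.

\begin{lemma}\label{bump}
Let $Z\subset\cL\cup\cR$ be finite and nonempty, $y\in\ch(B)$ and $\sigma<\min_{f\in Z}\ell'f(y)$. Let $O$ be a neighborhood of $y$ and $s\in J$. Then there is $k\in\cL$ such that
\[
\ell'k<\min_{f\in Z}\ell'f,\qquad \ell'k(y)>\sigma,\qquad\ell'k<\ell'c_s\ \text{ off }O.
\]
The same holds for $\cR$, with maxima and reversed inequalities. Both statements also hold for $\ell$ on $\ch(A)$.
\end{lemma}
\begin{proof}
By \eqref{gap} there is $s_0\in J$ such that $\ell'c_{s_0}$ is below $\ell'c_s$ and $\min_Z\ell'f$ by a uniform positive margin. Choose $d\ge0$ with $\sigma<\ell'c_{s_0}(y)+d<\min_Z\ell'f(y)$. Shrink $O$ so that, on $O\cap\ch(B)$, the last inequality holds with a uniform margin and the orientation is constant. Let $u\in B$ be an $(O,\eta)$-cut-off for $y$. Let $g$ be $e^{\pm idu}Tc_{s_0}$ divided by its norm, where the sign is the orientation at $y$.

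The values of $Tc_{s_0}$ stay in a compact part of the annulus where cores are defined; for $r=1$ this follows from \eqref{gap}. Hence, up to an error which tends to $0$ uniformly with $\eta$, the cores of $g$ are translates of those of $Tc_{s_0}$. The translation is by $d$ at $y$, by a number in $[0,d]$ on $O$, and by $0$ off $O$. For small $\eta$, \eqref{gap} gives $g\in W'_{t-\theta}$, and $k=T^{-1}g$ is as required. The other three statements are proved in the same way.
\end{proof}

\begin{lemma}\label{transfer}
Let $f_1,f_2,f_3\in\cL\cup\cR$. If $\min(\ell'f_1,\ell'f_2)<\ell'f_3$, then $\min(\ell f_1,\ell f_2)\le\ell f_3$.
\end{lemma}
\begin{proof}
We first show that $\ell f<\ell h$ implies $\ell'f\le\ell'h$, provided that $f\in\cL$ or $h\in\cR$. If both conditions hold, this is \eqref{order}. Let $f,h\in\cR$, and suppose that $\ell'f(y)>\ell'h(y)$. Lemma \ref{bump} gives $k\in\cL$ with $\ell'k<\ell'f$ and $\ell'k(y)>\ell'h(y)$. By \eqref{order} we have $\ell k<\ell f<\ell h$, and then $\ell'k<\ell'h$, a contradiction. The case $f,h\in\cL$ is symmetric.

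Now suppose that $\ell f_3(x)<\min(\ell f_1(x),\ell f_2(x))$ for some $x\in\ch(A)$. By Lemma \ref{bump} there are $k\in\cL$ and $h\in\cR$ with $\ell k<\min(\ell f_1,\ell f_2)$, $\ell f_3<\ell h$ and $\ell k(x)>\ell h(x)$. By \eqref{order}, $\ell'k(y)\ge\ell'h(y)$ for some $y$. At this point the first part gives
\[
\min(\ell'f_1,\ell'f_2)\ge\ell'k\ge\ell'h\ge\ell'f_3,
\]
contrary to the hypothesis.
\end{proof}

Let $\beta_y$ be the continuous nondecreasing function which equals $s$ on $[\tau_y(s),\tau_y(s+)]$ for every $s$. It commutes with the translation by $\theta$.

\begin{lemma}\label{psi}
For every $y\in\ch(B)$ there is $\psi(y)\in X$ such that, for all $t$ and $f\in W_t$, the function $\beta_y$ maps the end points of the core of $Tf(y)$ to those of the core of $f(\psi(y))$.
\end{lemma}
\begin{proof}
Fix $t$ as above. For a neighborhood $O$ of $y$ and $s_0<s_1$ in $J$, Lemma \ref{bump} gives $m\in\cL$ with $\ell'm(y)>\ell'c^{s_1}(y)$ and $\ell'm<\ell'c_{s_0}$ off $O$. By \eqref{order} there is $x_m\in\ch(A)$ with $\ell m(x_m)\ge s_1$. Let $x\in X$ be a cluster point of the net $(x_m)$, as $O$ shrinks to $y$ and $(s_0,s_1)$ increases to $J$.

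Let $f\in\cL\cup\cR$ and $s\in J$. If $\beta_y(\ell'f(y))<s$, then $\ell'f<\ell'c_s$ near $y$, so eventually $\min(\ell'm,\ell'f)<\ell'c_s$. Lemma \ref{transfer} gives $\ell f(x_m)\le s$ eventually. If $\beta_y(\ell'f(y))>s$, then $\ell'c_s<\ell'f$ near $y$, so eventually $\min(\ell'm,\ell'c_s)<\ell'f$. This gives $\ell f(x_m)\ge s$ eventually. Therefore
\[
\ell f(x)=\beta_y(\ell'f(y))\qquad(f\in\cL\cup\cR).
\]

It remains to show that $x$ does not depend on $t$. Let $x'$ be obtained from $t'$, where $|t-t'|<\varepsilon$. Then $\ell f(x)=\ell f(x')$ for all $f\in S(A)$ near $c_t$. If $x\neq x'$, take $b\in A$ with $b(x)=0$ and $b(x')=1$, and put $f=c_te^{\eta b}/\|e^{\eta b}\|$ for a small $\eta>0$. The values $f(x)$ and $f(x')$ have the same argument and different moduli, so $\ell f(x)\ne\ell f(x')$. Hence $x=x'$.
\end{proof}

\section{A form of $Tf$ near the constant functions}\label{sec6}

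\begin{lemma}\label{rigid}
For every $y\in\ch(B)$ we have $\tau_y(t)=t+\tau_y(0)$.
\end{lemma}
\begin{proof}
Only $r=1$ needs a proof. Put $\tau=\tau_y$ and $x=\psi(y)$. For numbers $p<q<p'<q'$ with $q'-p<\theta$, the points
\[
a=e^{i(p-\theta)}+e^{i(q+\theta)},\qquad b=e^{ip'}+e^{i(q'+2\theta)}
\]
of $D$ have cores $[p,q]$ and $[p'+\theta,q'+\theta]$. The number $|a-b|^2-1$ is a smooth function $\Phi(\xi,\gamma,\zeta)$ of $\xi=q-p$, $\gamma=p'-q$ and $\zeta=q'-p'$. A direct calculation gives
\[
\Phi(\xi,0,\zeta)=-8\sin\tfrac\xi2\sin\tfrac\zeta2\cos\tfrac{\xi+\zeta}2,\qquad\Phi(0,\gamma,0)=1-2\cos(\theta+\gamma).
\]
Hence, as the three variables tend to $0$,
\begin{equation}\label{expand}
\Phi(\xi,\gamma,\zeta)=(\sqrt3+o(1))\gamma-(2+o(1))\xi\zeta .
\end{equation}

Let $\tilde\xi,\tilde\gamma,\tilde\zeta$ be the increments of $\tau$ over $[p,q]$, $[q,p']$ and $[p',q']$. We claim that, if $q'-p$ is less than a small fixed number and $\tau$ is continuous at the four points, then
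\begin{equation}\label{imp}
\Phi(\xi,\gamma,\zeta)<0\ \Longrightarrow\ \Phi(\tilde\xi,\tilde\gamma,\tilde\zeta)\le0 .
\end{equation}

Take $\lambda=e^{is}$ with $p'<s<q'$, so that $|b-\lambda|<1$, and take $x_0\in\ch(A)\setminus\{x\}$. Lemma \ref{interp} with center $a$ gives $f\in S(A)$ such that $f(x_0)=\lambda$, $f(x)$ is close to $a$, and all values are close to $[a,\lambda]$. Since $|a-b|<1$, the constant $b$ is a center of $\{f\}$. So there is $h\in K(f)$ such that $h(x_0)=e^{i\theta}\lambda$, $h(x)$ is close to $b$, and all values are close to $[b,e^{i\theta}\lambda]$. Then $f\in W_p$, $h\in W_{p+\theta}$ and $\|f-h\|=1$. Hence $|Tf(y)-Th(y)|\le1$. As $f(x)\to a$ and $h(x)\to b$, Lemma \ref{psi} shows that the cores of $Tf(y)$ and $Th(y)$ tend to $[\tau(p),\tau(q)]$ and $[\tau(p')+\theta,\tau(q')+\theta]$. This proves \eqref{imp}.

Suppose that $\tau$ has a jump of size $j$ at $t_0$; necessarily $0<j<\theta$. Let points of continuity $p<q<t_0<p'<q'$ tend to $t_0$ with $\gamma<\xi\zeta$. Then \eqref{expand} and \eqref{imp} give $\Phi(0,j,0)\le0$, which is false. Thus $\tau$ is continuous, and uniformly so.

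Let $0<\kappa_1<2/\sqrt3<\kappa_2$. For every $q$, all small $\xi,\zeta$ and $\gamma=\kappa_1\xi\zeta$, we get $\tilde\gamma\le\kappa_2\tilde\xi\tilde\zeta$ from \eqref{expand} and \eqref{imp}. Multiply by $\varphi(q)/\xi$, where $\varphi\ge0$ is continuous with compact support. Integrating in $q$ and letting $\xi\to0$, we obtain
\[
\kappa_1\zeta\int\varphi\,d\tau\le\kappa_2\int\varphi(q)\bigl(\tau(q+\zeta)-\tau(q)\bigr)\,d\tau(q).
\]
The measure $d\tau$ has full support, so $\tau(q+\zeta)-\tau(q)\ge\kappa_1\zeta/\kappa_2$ for all $q$ and all small $\zeta$. As $\kappa_1/\kappa_2$ is arbitrarily close to $1$, the function $\tau(t)-t$ is nondecreasing. It is periodic, hence constant.
\end{proof}

\begin{lemma}\label{local}
There is a real-linear isometry $U$ from $A$ onto $B$ which coincides with $T$ on every $W_t$.
\end{lemma}
\begin{proof}
We regard $B$ as a space of functions on $\ch(B)$, read with the fixed orientations. For $f\in A$ put $Uf(y)=e^{i\tau_y(0)}f(\psi(y))$. Then $U$ is real-linear, and $U=T$ on $W_t$ by Lemmas \ref{psi} and \ref{rigid}. The sets $W_0$ and $W_0'$ contain neighborhoods of $1$ and $g_0$ in the spheres, so their real spans are $A$ and $B$. Hence $U(A)=B$.

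Let $f\in S(A)$, and choose $\lambda\in\bbT$ so that $\lambda f$ takes the value $1$. For small $\eta>0$ the function $(1+\eta\lambda f)/(1+\eta)$ lies in $W_0$, so its image has norm one. This forces $\sup|f\circ\psi|=1$, that is, $\|Uf\|=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec7}
\begin{proof}[Proof of Theorem \ref{main}]
We first show that (c) implies (b). In a normed plane, the distance from a unit vector $f$ is nondecreasing along each half of the unit circle from $f$ to $-f$ \cite[Proposition 31]{msw}. So the subsets of $S(A)$ where $\|\cdot-f\|<r$ and where $\|\cdot-f\|>r$ are connected. The continuous map $T$ sends their union onto the union of the two corresponding nonempty open sets for $Tf$. The first set is mapped into the first, as it contains $f$. So the second is mapped into the second, and (b) holds.

Now assume (a) or (b). Replacing $T$ by $U^{-1}T$, we may assume that $A=B$ and that $T$ is the identity near the unimodular constants. We prove that $T$ is the identity. Everything we prove for $T$ also applies to $T^{-1}$.

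\emph{The case $r=1$.} Let $f\in S(A)$, $x\in\ch(A)$ and $\lambda\in\bbT$ with $|f(x)-\lambda|=1$. Take $k_0\in K(f)$ with $k_0(x)=\lambda$, and put $\phi=k_0+f/10$. Then $\re(\bar\phi f)\ge1/10$ wherever $|f|=1$, and $\re(\overline{\phi(x)}\lambda e^{\pm i\theta})\ge2/5$.

Let $\eta>0$ and a neighborhood $O$ of $x$ be small. The two constants $(1-\eta^2)\lambda e^{\pm i(\theta+\eta)}$ have disjoint arcs. Using them as centers in Lemma \ref{interp}, we get $h_\pm\in S(A)$ with $h_\pm(x)=\lambda e^{\pm i\theta}$ and $\|h_\pm-\lambda e^{\pm i\theta}\|<2\eta$, such that off $O$ we have $|h_\pm|<1$ and the arcs of $h_+$ and $h_-$ are disjoint. In particular $Th_\pm=h_\pm$.

Each $h\in\{f,h_+,h_-\}$ satisfies $\re(\bar\phi h)>0$ wherever $|h|=1$. So a small positive multiple of $\phi$ is a center of this set. Take $k\in K(\{f,h_+,h_-\})$ with $k(x)=\lambda$. It is at distance exactly $1$ from the three functions, so $Tk\in K(\{Tf,h_+,h_-\})$. At a norming point $z$ of $Tk$ we have
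\[
Tk(z)\in I(Tf(z))\cap I(h_+(z))\cap I(h_-(z)).
\]
Thus $z\in O$, and $Tk(z)\to\lambda$ as $\eta\to0$. Shrinking $O$ and $\eta$, we get $|Tf(x)-\lambda|\le1$.

So $I(Tf(x))$ contains both end points of $I(f(x))$, and contains $\bbT$ if $f(x)=0$. Hence $I(f(x))\subset I(Tf(x))$. The reverse inclusion follows by using $T^{-1}$. Therefore $Tf(x)=f(x)$.

\emph{The case $r<1$.} Let $\Omega$ be the set of $f_0\in S(A)$ such that $T$ is the identity near $\lambda f_0$ for every $\lambda\in\bbT$. This set is invariant under rotations and contains $1$. We proceed in three steps.

1) There is $\delta>0$, depending only on $r$, with the following property. If $f_0\in\Omega$ has a norming point $x_0$, $f\in S(A)$ and $\|f-f_0\|<\delta$, then $Tf(x)=f(x)$ for all $x\in\ch(A)\setminus\{x_0\}$.

Fix such a point $x$. Call $h\in S(A)$ admissible if $T$ is the identity near $h$, $|h(x_0)|=1$ and $|h(x)|<1$. Let $h$ be admissible, and let $k\in K(h)$ with $k(x)\in C(h(x))$. We show that $Tk(x)=k(x)$. The sets $K(k)$ and $K(Tk)$ contain $h$ and coincide near $h$. Let $k'$ be either of $k$ and $Tk$. The set $\{k'\}$ has centers arbitrarily close to $h$. So, by Lemma \ref{interp}, every point of $L(k'(x))$ near $h(x)$ is the value at $x$ of some $h'\in K(k')$ near $h$ with $h'(x_0)=h(x_0)$. Hence $L(k(x))$ and $L(Tk(x))$ coincide near the point $h(x)\in C(k(x))\cap D$. This gives $Tk(x)=k(x)$.

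Next let $f\in K(h)$ and $c\in C(h(x))\cap L(f(x))$. Choose $k\in K(\{f,h\})$ with $k(x)=c$ and $k(x_0)=h(x_0)$. Then $c=Tk(x)\in L(Tf(x))$. Using $T^{-1}$ as well, we get
\begin{equation}\label{trace}
C(h(x))\cap L(f(x))=C(h(x))\cap L(Tf(x)).
\end{equation}

Put $a=f_0(x)$ and $h_0=e^{i\theta/2}f_0$. For small $\delta$ we have $\|f-h_0\|<r$. By Lemma \ref{interp}, every $b\in D$ close enough to $e^{i\theta/2}a$ equals $h(x)$ for an admissible $h\in K(f)$. If $\delta$ is small in terms of $r$, then for some such $b$ the circles $C(b)$ and $C(f(x))$ meet at a point $c\in D$. This is clear if $|a|\le(1-r)/2$, since then $C(f(x))\subset D$. If $|a|\ge(1-r)/2$, the circles $C(a)$ and $C(e^{i\theta/2}a)$ cross transversally at a point of modulus
\[
\Bigl||a|\cos(\theta/4)-\sqrt{r^2-|a|^2\sin^2(\theta/4)}\Bigr|<1.
\]
By compactness this persists under uniformly small perturbations.

The circles $C(b')$ with $b'$ near $b$ cover a neighborhood of $c$. By \eqref{trace}, $L(f(x))$ and $L(Tf(x))$ coincide near $c$. So $Tf(x)=f(x)$.

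2) Let $S_2$ be the set of functions in $S(A)$ with at least two norming points. Then $\Omega$ contains every $f\in S(A)$ whose distance from $S_2$ is less than $\delta$.

By 1), $\Omega$ contains the open $\delta$-neighborhood in $S(A)$ of $\Omega\cap S_2$. For distinct $x_0,x_1\in\ch(A)$ put
\[
F_s=\{f\in S(A):f(x_0)=1,\ f(x_1)=e^{is}\}.
\]
These are convex subsets of $S_2$, and $1\in F_0$. By Lemma \ref{interp}, each point of $F_s$ is at distance less than $\delta$ from $F_{s'}$ if $|s-s'|<\delta$. So every $F_s$ lies in $\Omega$. By rotation $S_2\subset\Omega$, and 2) follows.

3) Let $f_0\in\Omega$, $f\in S(A)$ and $\|f-f_0\|<\delta_1=r\delta/4$. Then $Tf=f$.

Let $x_0$ be a norming point of $f_0$. If $|f_0|>1-\delta/2$ at another point of $\ch(A)$, then $f_0$ is within $\delta/2$ of $S_2$ by Lemma \ref{interp}, and 2) applies. Otherwise $|f|<1$ on $\ch(A)\setminus\{x_0\}$, where $Tf=f$ by 1). So $|f(x_0)|=|Tf(x_0)|=1$. Put $\nu=f(x_0)/f_0(x_0)$ and $h_\pm=\nu e^{\pm i\theta}f_0$. Then $|f-h_\pm|=r$ at $x_0$, and
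\[
|f-h_\pm|\le2\delta_1+r(1-\delta/2)=r
\]
on the rest of $\ch(A)$. As $Th_\pm=h_\pm$, we get $Tf(x_0)\in I(h_+(x_0))\cap I(h_-(x_0))=\{f(x_0)\}$. This proves 3).

By 3), $\Omega$ contains its own $\delta_1$-neighborhood in the connected set $S(A)$. Hence $\Omega=S(A)$.

Thus, in both cases, the original map $T$ is the restriction of $U$. In particular it is a surjective isometry, and the representation on $M_B$ is the one given for such maps in \cite[Theorem 2.1]{host}.

Finally let $1<r\le2$ and $A=B=C(X)$. Let $\varphi\ne\mathrm{id}$ be a homeomorphism of $\overline D$ which is the identity outside a compact subset of $\{|a|<r-1\}$. Put $Tf=\varphi\circ f$. If $|a|<r-1$, then $|a-b|<r$ for all $b\in\overline D$. So the homeomorphism $T$ of $S(A)$ satisfies the equivalences in (b) and (c). It is the identity near $1$ but not everywhere, so it has no real-linear extension.
\end{proof}

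\section{Remarks}\label{sec8}
Our first remark is that the setting of Theorem \ref{main} matters. For $A=B=\mathbb C$ the map $e^{it}\mapsto e^{i(t+(\sin6t)/7)}$ satisfies (a), (b) and (c) with $r=1$, and it is not an isometry. The same is true of the map $f\mapsto f+(\sin2\pi f)/7$ on the unit sphere of the real space $C(X,\mathbb R)$, when $X$ has at least two points. So, in contrast to Tingley's problem itself, there is no version of the theorem for all Banach spaces.

Second, one implication in (b) is not enough. The map $Tf=|f|f$ is a homeomorphism of $S(C(X))$. It satisfies $\|Tf-Tg\|\le1$ whenever $\|f-g\|\le1$, because for $r=1$ every $L(a)$ is convex and contains $0$.

Finally, we have not been able to remove the continuity from (c) when $r<1$. We conjecture that it is superfluous there, as it is for $r=1$. We also do not know whether one implication in (a) suffices, or whether $B$ may be replaced by an arbitrary Banach space.

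\end{document}
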